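\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Sharp regularity for Feynman path integrals]{Convergence in $L^p$ for Feynman path integrals: the sharp regularity of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger equations in $\R^d$ with time-dependent potentials having bounded second derivatives, and the time slicing approximations of the path integral built on piecewise classical paths. We prove convergence in the operator norm on $L^p$, $1<p<\infty$, with the optimal loss of derivatives, for long time and uniformly in $\hbar$, when the potential has H\"older regularity $\sigma\geq2$ with $\sigma>d-1+|1/2-1/p|$. Below this threshold even one slice can be unbounded. For the parametrices of order $N$ the threshold moves up by $2N$.
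\end{abstract}
\maketitle

\section{Introduction}

In Feynman's formulation of Quantum Mechanics \cite{Fe}, a transition amplitude is a superposition of the phases $e^{iS[\gamma]/\hbar}$ over all the paths $\gamma$ joining two points of spacetime. One way to define this sum is to keep only piecewise classical paths and let the length of the pieces tend to zero. Here we determine how many derivatives the potential must have for this procedure to converge in norm on $L^p$.

Let $U(t,s)$ be the propagator of the equation
\[
i\hbar\partial_tu=-\tfrac12\hbar^2\Delta u+V(t,x)u,\qquad x\in\R^d,\quad 0<\hbar\leq1 .
\]
If $\nabla^2_xV$ is bounded and $0<t-s\le\delta:=\min\{1,c_d\|\nabla_x^2V\|_\infty^{-1/2}\}$, with $c_d$ small, exactly one classical path goes from $(s,y)$ to $(t,x)$. Denote its action by $S(t,s,x,y)$ and set
\[
E^{(N)}(t,s)f(x)=\frac1{(2\pi i\hbar(t-s))^{d/2}}\int e^{iS(t,s,x,y)/\hbar}\,e_N\,f(y)\,dy .
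\]
Feynman's choice is $e_0=1$; the amplitudes $e_N$, $N\geq1$, are recalled in Section 2. A subdivision $\Omega:s=t_0<\dots<t_L=t$ of mesh $\omega(\Omega)\le\delta$ gives the approximation
\[
E^{(N)}(\Omega,t,s)=E^{(N)}(t_L,t_{L-1})\cdots E^{(N)}(t_1,t_0).
\]
For $1<p<\infty$ we write
\[
\alpha=|1/2-1/p|,\qquad k=2d\alpha,\qquad \|f\|_{\tilde L^p_k}=\|(1-\hbar\Delta)^{k/2}f\|_{L^p},
\]
and omit the tilde when $\hbar=1$. We denote by $\|\cdot\|_{(p)}$ the operator norm $\tilde L^p_k\to L^p$ if $p\leq2$, and $L^p\to\tilde L^p_{-k}$ if $p\geq2$. The loss $k$ is already necessary for the free particle.

Fujiwara \cite{F1,F2} proved convergence in $L^2$ when \emph{all} the space derivatives of $V$ of order $\geq2$ are bounded. Under the same condition Nicola \cite[Theorem 1.1]{N1} obtained
\begin{equation}\label{old}
\|E^{(N)}(\Omega,t,s)-U(t,s)\|_{(p)}\leq C\hbar^N\omega(\Omega)^{N+1}(t-s),\qquad 1<p<\infty,
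\end{equation}
and suggested an extension to rough potentials. To our knowledge the best result in that direction is \cite{N2}. It concerns $p=2$ and, for $N=0$, requires $\nabla^2_xV$ to be in the uniformly local Sobolev space $H^{d+1}_{ul}$. Potentials in the Sj\"ostrand class are treated in \cite{CNR} for the exact propagator, and in \cite{NT,T} for different approximation schemes.

For $\sigma\geq2$ we consider the following hypothesis.

\medskip\noindent
{\bf Assumption (A$_\sigma$)} {\it $V$ is real, measurable and locally bounded, and $\nabla^2_xV(t,\cdot)$ is bounded in the H\"older space $C^{\sigma-2}(\R^d)$, uniformly in $t$. For integer $\sigma$ this only means that $\partial_x^\beta V\in L^\infty$ for $2\le|\beta|\leq\sigma$.}
\medskip

The critical exponent turns out to be
\[
\sigma_p=d-1+|1/2-1/p| .
\]

\begin{theorem}\label{main}
Let $1<p<\infty$, $N\geq0$, $\sigma\geq2$, $\sigma>\sigma_p$, and assume {\rm(A$_{\sigma+2N}$)}. Then
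\[
r_*:=\min\Big\{\frac{\sigma-d\alpha}2,\ \sigma-d\alpha-\frac{d-1}2\Big\}>0 .
\]
Let $0<r\leq1$, with $r<r_*$ if $p\ne2$. For every $T>0$ there is $C$, independent of $\hbar$, such that:
\begin{itemize}
\item[a)] $\|U(t,s)\|_{(p)}\leq C$ for $|t-s|\leq T$;
\item[b)] for $0<t-s\leq T$ and $\omega(\Omega)\leq\delta$,
\begin{equation}\label{new}
\|E^{(N)}(\Omega,t,s)-U(t,s)\|_{(p)}\leq C\hbar^N\omega(\Omega)^{N+r}(t-s).
\end{equation}
\end{itemize}
\end{theorem}

Thus \eqref{old} holds for $p=2$ whenever $\sigma\ge2$ and $\sigma>d-1$, and for all $p$ whenever $\sigma\geq\max\{2+d/2,\,d+1/2\}$. The threshold cannot be lowered, even if one accepts a larger loss of derivatives.

\begin{theorem}\label{sharp}
Let $1<p<\infty$, $N\geq0$, $2\leq\sigma<\sigma_p$, and fix $\hbar$. There is $V\in C^\infty(\R\times\R^d)$ satisfying {\rm(A$_{\sigma+2N}$)}, with an arbitrarily small bound, such that for all integers $n,m\geq1$ the operator $E^{(N)}(1/n,0)$ is unbounded from $L^p_m$ to $L^p$ if $p\leq2$, and from $L^p$ to $L^p_{-m}$ if $p>2$.
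\end{theorem}

Since $\sigma_p<d-1/2=\sup_p\sigma_p$, the two theorems give an exact answer for the whole range of $p$.

\begin{corollary}
Let $\sigma\geq2$. An estimate \eqref{new}, with some $r=r(p)>0$, holds for every $1<p<\infty$ and every $V$ satisfying {\rm(A$_{\sigma+2N}$)} if and only if $\sigma\geq d-1/2$.
\end{corollary}

For Feynman's approximations one therefore needs bounds on the derivatives of order $2,\dots,\max\{2,d\}$, and a bounded Hessian is enough precisely when $d\leq2$. For a single $p$ we do not decide the case $\sigma=\sigma_p$; see Section 7.

Let us outline the proofs. As is customary for rough coefficients (cf.\ \cite{Sm}), we decompose $V$ dyadically. The piece at frequency $\lambda$ modifies the action by its integral along classical paths. A general amplitude with that frequency costs a factor $\lambda^d$. For such integrals a velocity averaging estimate \cite{GLPS} recovers one power of $\lambda$ in $L^2$ and half a power in $L^1$. We prove it by adapting the multiplier of Jabin, Lin and Tadmor \cite{JLT} to a Lipschitz force. To compose the slices we follow the idea in \cite{N1} of using a space invariant under the flow, and of returning to $L^p$ by the embedding of \cite{KS}. We replace the modulation spaces used there with larger spaces of Morrey type. The counterexample uses a smooth background potential which bends the classical paths so that no further cancellation occurs. It is in the spirit of Bourgain's examples for variable phases \cite{Bo}, and one step is related to the generation of Hamiltonian maps by shears \cite{BT}.

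Section 2 contains the classical estimates, Section 3 the function spaces, and Section 4 the bounds for oscillatory integrals. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6. In Section 7 we refine the case $p=2$, in a form which includes \cite[Theorem 1.1]{N2} in every dimension.

\section{Short time analysis}

We set $\tau=t-s\leq\delta$. The symbols $\nabla$, $\partial^\beta$ refer to space variables. For $\lambda\geq1$, $m\in\mathbb N$, let $\cB^m_\lambda$ be the class of functions with
\[
|\partial^\beta b|\leq C_\beta\lambda^{(|\beta|-m)_+}\quad\text{for all }\beta,
\]
and put $\cB_\lambda=\cB_\lambda^0$. A relation such as $b\in\tau\cB_\lambda$ always means that the constants are uniform in $\lambda$, $\hbar$, the times and any auxiliary parameter. Each $\cB^m_\lambda$ is an algebra, and is stable under composition with maps whose gradient is in $\cB^m_\lambda$.

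\subsection{Paths and amplitudes}
The classical path for a potential $W$ solves
\begin{equation}\label{path}
\gamma(\theta)=y+\frac{\theta-s}\tau(x-y)+\int_s^tG(\theta,\theta')\nabla W(\theta',\gamma(\theta'))\,d\theta'.
\end{equation}
Here $G$ is the Dirichlet Green function of $-d^2/d\theta^2$; it satisfies $0\le G\leq\theta-s$ and has first derivatives bounded by $1$. Since $\tau^2\|\nabla^2W\|_\infty$ is small, \eqref{path} is solved by contraction. Moreover $(x,y)\mapsto(\gamma(\theta),\tau\dot\gamma(\theta))$ is uniformly bi-Lipschitz, and
\begin{equation}\label{dxg}
\partial_x\gamma(\theta)=\frac{\theta-s}\tau\big(\mathrm{Id}+O(\tau^2\|\nabla^2W\|_\infty)\big).
\end{equation}
We have $\partial_xS=\dot\gamma(t)$ and $\partial_yS=-\dot\gamma(s)$. If $W$ depends on a parameter $\mu$, stationarity gives
\begin{equation}\label{var}
\partial_\mu S=-\int_s^t\partial_\mu W(\theta,\gamma(\theta))\,d\theta .
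\end{equation}

Put $\cI b(t,x,y)=\int_s^tb(\theta,\gamma(\theta),y)\,d\theta$. The solutions of the transport equations of \cite{F2} (see also \cite[Section 2]{N1}) are
\begin{equation}\label{amp}
\begin{aligned}
a_1&=\exp(-\tfrac12\cI b_1),& b_1&=\Delta_xS-d/\tau,\\
a_j&=\tfrac12a_1\cI b_j,& b_j&=a_1^{-1}\Delta_xa_{j-1}\quad(j\geq2),
\end{aligned}
\end{equation}
and $e_N=\sum_{j=1}^N(i\hbar)^{j-1}a_j$ for $N\geq1$. We set $g_0=\frac i2b_1$ and $g_N=\frac12i^{N-1}\Delta_xa_N$ for $N\ge1$, and write
\[
T[a]f(x)=T_{t,s}[a]f(x)=(2\pi i\tau)^{-d/2}\int e^{iS}a(x,y)f(y)\,dy .
\]
We shall use the following facts from \cite{F1,F2}. If $W$ is locally bounded and all its space derivatives of order $\geq2$ are bounded, its propagator is unitary and preserves $\cS(\R^d)$. Moreover, for $\hbar=1$,
\begin{equation}\label{duh}
E^{(N)}(t,s)-U(t,s)=-i\int_s^tU(t,\theta)\,T_{\theta,s}[g_N]\,d\theta .
\end{equation}

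\begin{lemma}\label{class}
Let $\nabla^2W\in\cB^{2N}_\lambda$ and write $S=|x-y|^2/(2\tau)+\tau\psi$. Then $\|\nabla^2\psi\|_\infty\leq C_d\|\nabla^2W\|_\infty$, and
\begin{gather*}
\nabla\gamma,\ \tau\nabla\dot\gamma,\ \nabla^2\psi\in\cB^{2N}_\lambda,\qquad a_1^{\pm1}-1\in\tau^2\cB_\lambda^{2N},\\
a_j\in\tau^{j+1}\cB_\lambda^{2N+2-2j}\ \ (2\leq j\leq N),\qquad g_N\in\tau^{N+1}\cB_\lambda .
\end{gather*}
\end{lemma}
\begin{proof}
Differentiate \eqref{path} repeatedly in $(x,y)$. The integral containing the highest derivative of $\gamma$ is absorbed in the left side, and the other terms are estimated by induction. This gives the bounds for $\gamma$. Differentiating \eqref{path} in $\theta$ gives those for $\dot\gamma$, and hence for $\psi$. In particular $b_1\in\tau\cB^{2N}_\lambda$. Since $\cI$ maps $\cB^m_\lambda$ to $\tau\cB^m_\lambda$ for $m\leq2N$, the rest follows from \eqref{amp}.
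\end{proof}

\subsection{Dyadic decomposition and scaling}
Fix an even $\varphi\in C_c^\infty(\R^d)$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Set $V_{\leq\lambda}=\varphi(D/\lambda)V$ and $V_\lambda=V_{\leq\lambda}-V_{\leq\lambda/2}$. Under (A$_{\sigma+2N}$) we have $V_\lambda\in\lambda^{-\sigma-2N}\cB_\lambda$ for $\lambda\geq1$, and the potentials
\begin{equation}\label{W}
W=V_{\leq\lambda/2}+\mu V_\lambda,\qquad0\leq\mu\leq1,
\end{equation}
satisfy $\nabla^2W\in\cB^{2N}_\lambda$ and $\|\nabla^2W\|_\infty\leq C_d\|\nabla^2V\|_\infty$. Since $V-V_{\leq1}$ is bounded, $U(t,s)$ is defined by the Dyson series.

The dilation $f\mapsto f(\hbar^{1/2}\cdot)$ reduces Theorem \ref{main} to Planck's constant $1$ and to the potential $\hbar^{-1}V(t,\hbar^{1/2}x)$, which satisfies (A$_{\sigma+2N}$) uniformly in $\hbar$. The frequency $\hbar^{-1/2}\lambda$ becomes $\lambda$, while $a_j$ and $g_N$ are dilated and multiplied by $\hbar^{j-1}$ and $\hbar^N$. \emph{Until the end of Section 5 we work with the rescaled problem.} Applying Lemma \ref{class} before the dilation, we see that $\hbar$ survives only in the bounds
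\begin{equation}\label{hb}
V_\lambda\in\varepsilon_\lambda\cB_\lambda,\quad\varepsilon_\lambda:=\hbar^N\lambda^{-\sigma-2N},\qquad g_N\in\hbar^N\tau^{N+1}\cB_\lambda .
\end{equation}
The last one holds for the potentials \eqref{W}.

\section{Spaces of Morrey type in phase space}

Given $z=(x_0,\xi_0)\in\R^{2d}$, let $Z$ stand for any of the operators $x_l-x_{0,l}$, $D_l-\xi_{0,l}$, where $D=-i\partial$. Let $Z^j$ stand for any product of $j$ of them. For $R\geq1$ set
\[
\|f\|_{z,R}=\sum_{j\leq2d}\ \sum_{Z^j}R^{-j}\|Z^jf\|_{L^2}.
\]
An \emph{atom} is a function $f\in\cS$ with $\|f\|_{z,R}\leq R^{-d/2}$ for some $z$ and $R$. Let $Y$ be the Banach space of those $u\in\cS'$ for which
\[
\|u\|_Y=\sup\{|\langle u,f\rangle|:f\text{ is an atom}\}<\infty .
\]
Atoms are bounded in $L^2$ and, by Cauchy--Schwarz, in $L^1$. Hence $L^2$ and $L^\infty$ embed in $Y$. With $q=\max\{p,p'\}$, we define by complex interpolation $Y_q=[L^2,Y]_{2\alpha}$.

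Fix $g\in\cS\setminus\{0\}$. The modulation space $M^q$ has norm $\|V_gu\|_{L^q(\R^{2d})}$, where $V_gu(x,\xi)=\langle u,e^{i\xi\cdot}g(\cdot-x)\rangle$. These wave packets are fixed multiples of atoms, so $V_g$ maps $Y$ to $L^\infty$; it also maps $L^2$ to $L^2$. Therefore
\[
L^q\hookrightarrow Y_q\hookrightarrow M^q\hookrightarrow L^q_{-k}.
\]
The last embedding, valid for $2\leq q<\infty$ and $k=d(1-2/q)$, is due to Kobayashi and Sugimoto \cite{KS} (see \cite[Theorem 3.1]{N1}). For an operator $A$ bounded on $L^2$ we set
\[
\|A\|_*=\max\{\|A\|_{Y_q\to Y_q},\|A^*\|_{Y_q\to Y_q}\}.
\]
This norm is submultiplicative. By the embeddings and duality,
\begin{equation}\label{star}
\|A\|_{(p)}\leq C\|A\|_* .
\end{equation}

\begin{lemma}\label{interp}
If $\|A\|_{L^2\to L^2}\leq C_0$, and $A$ and $A^*$ map each atom to $C_1$ times an atom, then $\|A\|_*\leq C_0^{1-2\alpha}C_1^{2\alpha}$.
\end{lemma}
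\begin{proof}
Both operators have norm at most $C_1$ on the closure of $L^2$ in $Y$. Replacing $Y$ by this closure does not change $Y_q$ \cite[Theorem 4.2.2]{BL}, so we can interpolate.
\end{proof}

Let $U_\lambda$ be the propagator of $V_{\leq\lambda}$. The hypotheses of Theorem \ref{main} imply $\sigma>d\alpha$, because $d\alpha<d/2\leq\max\{2,d-1\}$.

\begin{proposition}\label{prop}
If $\sigma>d\alpha$, $\lambda\geq1$ and $|t-s|\leq T$, then
\[
\|U(t,s)\|_*+\|U_\lambda(t,s)\|_*\leq C,\qquad\|U(t,s)-U_\lambda(t,s)\|_*\leq C|t-s|\lambda^{d\alpha}\varepsilon_\lambda .
\]
\end{proposition}
\begin{proof}
First let $1\leq\lambda<2$. Let $H$ be the Hamiltonian operator with potential $V_{\leq\lambda}$, and center the operators $Z$ at a trajectory $z(t)=(x(t),\xi(t))$ of its classical flow. Then $[i\partial_t-H,Z]$ is a component of either $i(D-\xi(t))$ or $-i(\nabla V_{\leq\lambda}(t,x)-\nabla V_{\leq\lambda}(t,x(t)))$. In both cases it is a combination of the $Z$'s with coefficients in $\cB_1$. Hence $[i\partial_t-H,Z^j]$ is a combination of the $Z^{j'}$, $j'\leq j$, with bounded coefficients. Unitarity and Gronwall's inequality give
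\[
\|U_\lambda(t,s)f\|_{z(t),R}\leq C\|f\|_{z(s),R}
\]
in both time directions. So $\|U_\lambda(t,s)\|_*\leq C$ for these $\lambda$.

For any $\lambda\geq1$, Leibniz' formula gives $\|V_\lambda f\|_{z,\max\{R,\lambda\}}\leq C\varepsilon_\lambda\|f\|_{z,R}$. By Lemma \ref{interp}, multiplication by $V_\lambda$ has norm $\|V_\lambda\|_*\leq C\lambda^{d\alpha}\varepsilon_\lambda$. These bounds decay geometrically along dyadic sequences. The Dyson series now gives the first claim, and Duhamel's formula the second.
\end{proof}

\section{Oscillatory integrals and averages along classical paths}

In this section $\gamma$, $S$ and $T[\cdot]$ refer to a potential \eqref{W}.

\subsection{The averaging estimate}
For a function $F$ on $\R^d$ or $\R^{2d}$, let $\cM_\rho(F)$ be the supremum of $(|B|^{-1}\int_B|F|^2)^{1/2}$ over all balls $B$ of radius $\rho$. If $F$ depends on time, we take the supremum in time too.

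\begin{proposition}\label{aver}
Let $F(\theta,z)$ be bounded, with spectrum in $z$ contained in $\lambda/2\leq|\xi|\leq2\lambda$. Let $w(\theta,x,y)$ satisfy $|w|+\tau|\partial_\theta w|\leq1$. Then for every $\rho>0$,
\[
\cM_\rho\Big(\int_s^tF(\theta,\gamma(\theta))\,w\,d\theta\Big)\leq C\tau(\lambda\rho)^{-1/2}\cM_\rho(F).
\]
\end{proposition}
\begin{proof}
After an integration by parts in $\theta$, it suffices to estimate $\int_s^{t'}F(\theta,\gamma(\theta))\,d\theta$, uniformly in $t'\in[s,t]$. By scaling we may take $[s,t]=[0,1]$ and $\rho=1$. This replaces $\lambda$ by $\lambda\rho$ and multiplies $\|\nabla^2W\|_\infty$ by $\tau^2$.

We parametrize the paths by their initial data, which is a bi-Lipschitz change of variables. By duality and Liouville's theorem, we must prove
\begin{equation}\label{dual}
\int_0^1\Big|\iint F(\theta,z)u(\theta,z,v)\,dz\,dv\Big|\,d\theta\leq C\lambda^{-1/2}\cM_1(F),
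\end{equation}
where $\partial_\theta u+Lu=0$, $L=v\cdot\nabla_z-\nabla W\cdot\nabla_v$, and $u(0)$ is smooth, of $L^2$ norm $1$, and supported in a ball of fixed radius. Each $u(\theta)$ has the same properties, with a larger fixed radius. This settles the case $\lambda\leq1$.

Let $\lambda>1$. Take a real $\varphi_1\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le2$, and put $P=\varphi_1(D_z/\lambda)$. With $(\xi,\eta)$ dual to $(z,v)$, consider the bounded multiplier
\[
\mathfrak m(\xi,\eta)=\varphi_1(\xi/\lambda)^2\,\varphi(\eta/\lambda)\,\frac{\xi\cdot\eta}{\lambda\langle\eta\rangle}.
\]
We have $\frac d{d\theta}\langle\mathfrak m(D)u,u\rangle=\langle[L,\mathfrak m(D)]u,u\rangle$. The commutator with $v\cdot\nabla_z$ has symbol $-\xi\cdot\nabla_\eta\mathfrak m$. Since $\xi\cdot\nabla_\eta(\xi\cdot\eta/\langle\eta\rangle)\geq|\xi|^2\langle\eta\rangle^{-3}$, and $\lambda\langle\eta\rangle^{-3}\le1$ where $\varphi(\eta/\lambda)\neq1$,
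\[
\xi\cdot\nabla_\eta\mathfrak m\geq c\lambda\,\varphi_1(\xi/\lambda)^2\langle\eta\rangle^{-3}-C .
\]
After Fourier transformation in $v$, the commutator with $\nabla W\cdot\nabla_v$ has, for each $\eta$, the kernel $i\eta\cdot(\nabla W(z)-\nabla W(z'))K_\eta(z-z')$. Here $K_\eta=0$ for $|\eta|\geq2\lambda$, and $\int|z||K_\eta(z)|\,dz\leq C/\lambda$. By Schur's test this commutator is bounded on $L^2$, uniformly in $\lambda$. Integrating in $\theta$ we obtain
\begin{equation}\label{gain}
\int_0^1\|\langle D_v\rangle^{-3/2}Pu\|_{L^2}^2\,d\theta\leq C/\lambda .
\end{equation}

Let $\phi(\theta,z,v)$ be a translate of a fixed bump function, equal to $1$ on the support of $u(\theta)$. Since $PF=F$, we may replace $F$ in \eqref{dual} by $\phi F=P(\phi F)+[\phi,P]F$. As $F$ is independent of $v$, we have $\|\langle D_v\rangle^{3/2}(\phi F)\|_{L^2}\leq C\cM_1(F)$, so \eqref{gain} controls the first term. By Minkowski's inequality, the second term has $L^2$ norm at most $C\lambda^{-1}\cM_1(F)$ on the support of $u(\theta)$. This proves \eqref{dual}.
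\end{proof}

Let $\cA_\lambda$ be the class of amplitudes $a(x,y)\in\cB_\lambda$ such that
\[
\cM_\rho(\partial^\beta a)\leq C_\beta\lambda^{|\beta|}(\lambda\rho)^{-1/2}\qquad\text{for all }\beta\text{ and all }\rho>0 .
\]
Like $\cB_\lambda$, it is stable under $\lambda^{-1}\partial$ and under multiplication by $\cB_\lambda$.

\begin{lemma}\label{dmu}
We have $\partial_\mu S\in\tau\varepsilon_\lambda\cA_\lambda$, and $\partial_\mu a_j\in\tau^{j+1}\lambda^{2j}\varepsilon_\lambda\cA_\lambda$ for $1\le j\leq N$.
\end{lemma}
\begin{proof}
By \eqref{var} and Lemma \ref{class}, $\partial^\beta\partial_\mu S$ is a finite sum of integrals $\int\partial^{\beta'}V_\lambda(\theta,\gamma)\,w\,d\theta$ with $|w|+\tau|\partial_\theta w|\leq C\lambda^{|\beta|-|\beta'|}$. Proposition \ref{aver} gives the first claim, which is all that is needed for $N=0$.

Next,
\[
\partial_\mu\gamma(\theta)=\int_s^tG(\theta,\theta')\big(\nabla V_\lambda(\theta',\gamma)+\nabla^2W(\theta',\gamma)\,\partial_\mu\gamma\big)\,d\theta'.
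\]
The first term is in $\tau^2\lambda\varepsilon_\lambda\cA_\lambda$ by the same argument. Induction on the number of derivatives, absorbing the top order term, shows that $\partial_\mu\gamma(\theta)$ is in this class too.

Put $\kappa=(\theta-s)/\tau$. By \eqref{dxg}, the map $(x,y)\mapsto(\gamma(\theta),y)$ has Jacobian comparable to $\kappa^d$. It sends a ball of radius $\rho$ into a union of $C\kappa^{-d}$ balls of radius $\kappa\rho$. Thus $\cM_\rho(b(\gamma(\theta),y))\leq C\cM_{\kappa\rho}(b)$. Since $\kappa^{-1/2}$ is integrable, $\cI$ maps $\cA_\lambda$ to $\tau\cA_\lambda$.

Now use \eqref{amp} and the identity
\begin{equation}\label{dI}
\partial_\mu\cI b=\cI\partial_\mu b+\int_s^t\nabla_xb(\theta,\gamma(\theta),y)\cdot\partial_\mu\gamma(\theta)\,d\theta .
\end{equation}
Lemma \ref{class} gives $b_j\in\tau^j\cB_\lambda$. By induction on $j$ we get $\partial_\mu b_j\in\tau^j\lambda^{2j}\varepsilon_\lambda\cA_\lambda$, and then the claim for $\partial_\mu a_j$.
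\end{proof}

\subsection{Operator bounds}
The next lemma is a quantitative form of the almost orthogonality argument of \cite{AF}.

\begin{lemma}\label{L2}
Let $a\in\cB_\lambda$, $\Lambda=\max\{\lambda,\tau^{-1/2}\}$ and $\ell=\Lambda\tau$. Then
\[
\|T[a]\|_{L^2\to L^2}\leq C(\Lambda^2\tau)^{d/2}\sum_{|\beta|\leq2d+1}\Lambda^{-|\beta|}\cM_\ell(\partial^\beta a).
\]
\end{lemma}
\begin{proof}
Call $K$ the right side. Split $a=\sum a_{jl}$, $j,l\in\mathbb Z^d$, by a smooth partition of unity in $x$ and $y$ on cubes of side $\ell$; note that $\ell^{-1}\leq\Lambda$. Each $T_{jl}=T[a_{jl}]$ has Hilbert--Schmidt norm at most $CK$.

The product $T_{jl}^*T_{j'l'}$ vanishes unless $|j-j'|\leq C$. Its kernel is
\[
(2\pi\tau)^{-d}\int e^{i(S(x,y')-S(x,y))}\,\overline{a_{jl}(x,y)}\,a_{j'l'}(x,y')\,dx .
\]
For large $|l-l'|$, Lemma \ref{class} shows that the $x$-gradient of the phase has size at least $c|y-y'|/\tau\geq c\Lambda|l-l'|$. Its $x$-derivatives of order $n\geq2$ are $O(\tau\lambda^{n-2})=O(\Lambda^n)$. We integrate by parts $2d+1$ times and apply Cauchy--Schwarz in $x$. This bounds the Hilbert--Schmidt norm of the product by $CK^2\langle l-l'\rangle^{-2d-1}$. The products $T_{jl}T^*_{j'l'}$ are treated symmetrically, and the Cotlar--Stein lemma applies.
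\end{proof}

\begin{proposition}\label{op}
{\rm(i)} If $\lambda^2\tau\leq1$ and $a\in\cB_\lambda$, then $\|T[a]\|_*\leq C\lambda^{d\alpha}$.

{\rm(ii)} If $\lambda^2\tau\geq1$ and $a\in\cA_\lambda$, then
\[
\|T[a]\|_*\leq C\lambda^{d\alpha}(\lambda^2\tau)^{(d-1)/2}\max\{1,\lambda\tau\}^{-(d-1)\alpha}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{L2}, the $L^2$ norm is at most $C$ in case (i), and at most $C(\lambda^2\tau)^{(d-1)/2}$ in case (ii). We study the action of $T[a]$ on atoms. The adjoint needs no separate treatment: transposition amounts to reversing time in $W$, and complex conjugation preserves atoms.

Let $z=(y_0,\eta_0)$ be carried to $z'=(x_0,\xi_0)$ by the flow of $W$. Then $\Theta:=\partial_yS+\eta_0$ and $\partial_xS-\xi_0$ vanish at $(x_0,y_0)$. Taylor's formula for $\nabla\psi$ gives matrices $N_1,\dots,N_4\in\cB_\lambda$, with $\tau^2|N_1|\leq1/2$, such that
\begin{gather*}
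(\mathrm{Id}-\tau^2N_1)(x-x_0)=(\mathrm{Id}+\tau^2N_2)(y-y_0)-\tau\Theta,\\
\partial_xS-\xi_0=-\Theta+\tau N_3(x-x_0)+\tau N_4(y-y_0).
\end{gather*}
Moreover,
\begin{gather*}
T[a\Theta]=-T[D_ya]-T[a](D-\eta_0),\\
(D-\xi_0)T[a]=T[D_xa]+T[a(\partial_xS-\xi_0)].
\end{gather*}
So, if $Z'$ is centered at $z'$, then $Z'T[a]$ is a finite sum of terms $\lambda T[a']$ and $T[a']Z$, with each $a'$ in the same class as $a$. Iterating, with $R'=\max\{R,\lambda\}$, we obtain a finite sum
\begin{equation}\label{comm}
\|T[a]f\|_{z',R'}\leq C\sum_{j\leq2d}\ \sum_{a',Z^j}(R')^{-j}\|T[a']Z^jf\|_{L^2}.
\end{equation}
The same identities show that $T[a]f\in\cS$. In case (i) the right side of \eqref{comm} is at most $C\|f\|_{z,R}$, and Lemma \ref{interp} applies with $C_1=C\lambda^{d/2}$.

In case (ii) we claim that it is at most
\begin{equation}\label{claim}
C(\lambda\min\{R,\lambda\tau\})^{(d-1)/2}\|f\|_{z,R}.
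\end{equation}
If $R\geq\lambda\tau$, this follows from the $L^2$ bound. Let $R<\ell=\lambda\tau$, so that $R'=\lambda$. For $j>d$ we again use the $L^2$ bound, together with $(R/\lambda)^j\leq(R/\lambda)^{(d-1)/2}$.

For $j\leq d$ set $\varpi(y)=\langle(y-y_0)/R\rangle^{-d}$. Then $\|\varpi^{-1}Z^jf\|_{L^2}\leq CR^j\|f\|_{z,R}$. Covering a ball of radius $\ell$ by balls of radius $R$, we find
\[
\cM_\ell(\partial^\beta(a'\varpi))\leq C_\beta\lambda^{|\beta|}(R/\ell)^{d/2}(\lambda R)^{-1/2}.
\]
By Lemma \ref{L2}, $\|T[a'\varpi]\|_{L^2\to L^2}\leq C(\lambda R)^{(d-1)/2}$, and \eqref{claim} follows.

Finally, $(R'/R)^{d/2}(\lambda\min\{R,\lambda\tau\})^{(d-1)/2}$ is largest at $R=1$. Hence we can take
\[
C_1=C\lambda^{d/2}(\lambda^2\tau)^{(d-1)/2}\max\{1,\lambda\tau\}^{-(d-1)/2}
\]
in Lemma \ref{interp}.
\end{proof}

\section{Proof of the main result (Theorem \ref{main})}

We have $r_*>0$, since $\sigma>d\alpha$ and $\sigma-d\alpha-(d-1)/2>(d-1)(1/2-\alpha)$. Part a) follows from Proposition \ref{prop} and \eqref{star}. For b) we first prove that
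\begin{equation}\label{step}
\|E^{(N)}(t,s)-U(t,s)\|_*\leq C\hbar^N\tau^{N+1+r},\qquad0<\tau\leq\delta .
\end{equation}
Let $\lambda_0=\tau^{-1/2}$, let $\lambda\ge1$ run over $2^{\mathbb Z}\lambda_0$, and let $E_\lambda$ be the operator $E^{(N)}(t,s)$ for the potential $V_{\leq\lambda}$. We write
\begin{equation}\label{split}
E^{(N)}-U=(U_{\lambda_0}-U)+(E_{\lambda_0}-U_{\lambda_0})+\sum_{\lambda>\lambda_0}(E_\lambda-E_{\lambda/2}).
\end{equation}
As $\lambda\to\infty$, the actions converge pointwise and the amplitudes converge boundedly, since $e_N$ involves only $2N$ derivatives of the potential. So \eqref{split} holds pointwise on Schwartz functions. The estimates below show that the series also converges in norm.

By Proposition \ref{prop}, the first term has norm at most $C\hbar^N\tau^{N+1+(\sigma-d\alpha)/2}$, which is acceptable.

For the second term we use \eqref{duh}. Along the family \eqref{W},
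\[
\partial_\mu T[g_N]=T[ig_N\partial_\mu S+\partial_\mu g_N].
\]
By \eqref{hb} and Lemma \ref{dmu}, this amplitude is in $\hbar^N\tau^{N+1}\lambda^{2-\sigma}\cB_\lambda$. We integrate in $\mu$ and sum over $\lambda\leq\lambda_0$, starting from the frequency in $[1,2)$, where we use \eqref{hb}. Proposition \ref{op} (i) applies on each interval $[s,\theta]$, and gives
\[
\|E_{\lambda_0}-U_{\lambda_0}\|_*\leq C\hbar^N\tau^{N+2}\sum_{1\leq\lambda\leq\lambda_0}\lambda^{2-\sigma+d\alpha}.
\]
If $r\leq1$ and $2r<\sigma-d\alpha$, the sum is $O(\lambda_0^{2-2r})=O(\tau^{r-1})$. If $p=2$ we do not decompose: \eqref{hb} and Proposition \ref{op} (i), with $\lambda=\lambda_0$, give $C\hbar^N\tau^{N+2}$ directly.

For $\lambda>\lambda_0$ we have
\[
E_\lambda-E_{\lambda/2}=\int_0^1T[ie_N\partial_\mu S+\partial_\mu e_N]\,d\mu .
\]
By Lemma \ref{dmu}, the amplitude is in $\tau(\lambda^2\tau)^N\varepsilon_\lambda\cA_\lambda=\hbar^N\tau^{N+1}\lambda^{-\sigma}\cA_\lambda$. Proposition \ref{op} (ii) gives $\|E_\lambda-E_{\lambda/2}\|_*\leq C\hbar^N\tau^{N+1}\Gamma(\lambda)$, where
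\[
\Gamma(\lambda)=\lambda^{d\alpha-\sigma}(\lambda^2\tau)^{(d-1)/2}\max\{1,\lambda\tau\}^{-(d-1)\alpha}.
\]
On $[\tau^{-1/2},\tau^{-1}]$ the function $\Gamma$ is a multiple of a power of $\lambda$, with endpoint values $\tau^{(\sigma-d\alpha)/2}$ and $\tau^{\sigma-d\alpha-(d-1)/2}$. Beyond $\tau^{-1}$ it is a multiple of $\lambda^{\sigma_p-\sigma}$. Hence
\[
\sum_{\lambda>\lambda_0}\Gamma(\lambda)\leq C\tau^{r_*}(1+|\log\tau|).
\]
If $p=2$, the whole series is geometric and its sum is $O(\tau^{\sigma/2})=O(\tau)$. This proves \eqref{step}. The same argument with $p=2$ shows that $E^{(N)}(t,s)$ is bounded on $L^2$, so the compositions are well defined.

Let $E_n=E^{(N)}(t_n,t_{n-1})\cdots E^{(N)}(t_1,t_0)$, $E_0=\mathrm{Id}$, and $\epsilon_n=\|E_n-U(t_n,s)\|_*$. We have
\[
E_n-U(t_n,s)=\sum_{j=1}^nU(t_n,t_j)\big(E^{(N)}(t_j,t_{j-1})-U(t_j,t_{j-1})\big)E_{j-1}.
\]
By \eqref{step} and Proposition \ref{prop},
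\[
\epsilon_n\leq C\hbar^N\omega(\Omega)^{N+r}\sum_{j\leq n}(t_j-t_{j-1})(1+\epsilon_{j-1}).
\]
The discrete Gronwall inequality and \eqref{star} give \eqref{new}. \qed

\section{Sharpness of the threshold (Theorem \ref{sharp})}

The condition $2\leq\sigma<\sigma_p$ forces $d\geq3$. The main point is the following statement.

\begin{proposition}\label{block}
Let $1<p\leq2$, $2\leq\sigma<\sigma_p$, $m\in\mathbb N$, $\epsilon>0$ and $\hbar=1$. There are a real $V\in C_c^\infty((0,1)\times\R^d)$, a nonzero $f\in C_c^\infty(\R^d)$ and a ball $\mathsf B$ such that
\[
\sup_t\|\nabla^2V(t,\cdot)\|_{C^{\sigma+2N-2}}\leq\epsilon,\qquad\|E^{(N)}(1,0)f\|_{L^p(\mathsf B)}\geq\epsilon^{-1}\|f\|_{L^p_m}.
\]
The same is true with $E^{(N)}(1,0)$ replaced by its transpose.
\end{proposition}
\begin{proof}
Fix $\sigma'\in(\sigma,\sigma_p)$ and an integer $M\ge3$ with $2(d+m)/(M-1)<\sigma_p-\sigma'$. Fix also a small $\kappa>0$, depending on $\epsilon$. The parameter $\lambda$ below will tend to infinity last. We denote by $\mathbf e_j$ the standard basis. Let $\chi\ge0$ and $\chi_0\ge0$ be bump functions on $\R^d$ and $\R$, supported in the unit ball and equal to $1$ on the ball of radius $1/2$.

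\medskip\noindent\emph{Step 1: a quadratic potential.}
Let $\varsigma$ be smooth, equal to $0$ on $I=[1/2,2/3]$ and to $1$ outside $(1/3,3/4)$. Choose $u_1,u_2$ with $u_1+u_2=\varsigma$ and $\theta(1-\theta)(\dot u_1-\dot u_2)=1-\varsigma$, and set
\[
X=\theta(\mathbf e_1+\kappa u_1\mathbf e_2),\qquad J=(1-\theta)(\mathbf e_2+\kappa u_2\mathbf e_1).
\]
A direct computation gives
\begin{equation}\label{wr}
\dot X\cdot J-X\cdot\dot J=\kappa\ \text{ on }[0,1],\qquad X\cdot J=0\ \text{ on }I .
\end{equation}
Define a matrix $Q(\theta)$ by $QX=-\ddot X$, $QJ=-\ddot J$ and $Q\mathbf e_j=0$ for $j\geq3$. It is symmetric by \eqref{wr}, of size $O(\kappa)$, and supported in $[1/3,3/4]$.

We now modify $Q$ on $(0,1/3)$. Take rationally independent numbers $\omega_1,\dots,\omega_d$, and $\chi_1\in C_c^\infty(0,1/3)$ equal to $1$ on an open interval $I_0$. Put
\[
\phi_j=\theta+\kappa\chi_1(\theta)e^{\omega_j\theta},\qquad w_j=\dot\phi_j^{-1/2},\qquad Q=\mathrm{diag}(-\ddot w_j/w_j)\ \text{ on }(0,1/3).
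\]
The functions $w_j$ and $\phi_jw_j$ have Wronskian $1$. So the solutions of $\ddot\gamma=-Q\gamma$ on this interval are $\gamma_j=w_j(y_j+\phi_jv_j)$, with $y=\gamma(0)$, $v=\dot\gamma(0)$. In particular no solution is altered near $0$ or on $[1/3,1]$.

Write the classical path for $\frac12Qz\cdot z$ as $\gamma^0(\theta;x,y)=A(\theta)x+B(\theta)y$. We claim:

\smallskip
$(*)$ \emph{Every real homogeneous polynomial in $(x,y)$ equals $\int P(\theta,\gamma^0(\theta))\,d\theta$, for some real $P(\theta,z)$ homogeneous in $z$ of the same degree, with coefficients in $C_c^\infty(I_0)$.}
\smallskip

Indeed, $\theta,e^{\omega_1\theta},\dots,e^{\omega_d\theta}$ are algebraically independent on $I_0$, and hence so are $\phi_1,\dots,\phi_d$. We have
\[
(\gamma^0)^\beta=w^\beta\sum_{\beta'\leq\beta}\binom\beta{\beta'}\phi^{\beta'}y^{\beta-\beta'}v^{\beta'},
\]
and the functions $w^\beta\phi^{\beta'}$, $\beta'\le\beta$, are linearly independent on $I_0$. Integration against a suitable test function therefore isolates any monomial $y^{\beta-\beta'}v^{\beta'}$. Since $(y,v)$ and $(x,y)$ are related by a linear isomorphism, $(*)$ follows.

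Let $\nu=\dot X(0)$, and let $\eta$ be a unit vector in the span of $\mathbf e_1,\mathbf e_2$ orthogonal to $J(0)$. By \eqref{wr}, $\nu\cdot J(0)=\kappa\neq0$. So there is a vector $\mathbf n$ with
\[
\mathbf n\cdot\eta=1,\qquad\mathbf n\cdot\nu=0 .
\]
On $I$ the matrix $B$ is invertible and $J=BJ(0)$. Thus $B^TX$ is nonzero and orthogonal to $J(0),\mathbf e_3,\dots,\mathbf e_d$. Hence there is a smooth nonvanishing scalar $\varrho$ on $I$ such that $\zeta=\varrho X$ satisfies $B^T\zeta=\eta$. Put $c=A^T\zeta$ and $b=\dot\zeta+\varrho\dot X$. On $I$ we have
\begin{equation}\label{lin}
\zeta\cdot\gamma^0=\eta\cdot y+c\cdot x,\qquad b\cdot\gamma^0=\dot c\cdot x+\varrho\,\nu\cdot y .
\end{equation}
The second identity follows by differentiating the first, because the Wronskian $\dot X\cdot\gamma^0-X\cdot\dot\gamma^0$ equals $\nu\cdot y$.

\medskip\noindent\emph{Step 2: bending the paths.}
The action of the quadratic potential on $[0,1]$ has the form $S^0=q_1(x)-x'\cdot y+q_2(y)$, where $q_1,q_2$ are quadratic forms and $x\mapsto x'$ is a linear isomorphism. Set
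\[
\Sigma=q_1(x)+\eta\cdot y+e^{\mathbf n\cdot x'}\big[q_2(y)-x'\cdot y-(1-\mathbf n\cdot x')\,\eta\cdot y\big].
\]
Then $\Sigma-S^0$ vanishes to third order at the origin. The derivatives of the bracket in $x'$ along $\eta$ and $\nu$ are $0$ and $-\nu\cdot y$. Therefore
\begin{equation}\label{Sig}
\begin{gathered}
\Sigma-\eta\cdot\partial_{x'}(\Sigma-q_1)=q_1(x)+\eta\cdot y,\\
-\nu\cdot\partial_{x'}(\Sigma-q_1)=e^{\mathbf n\cdot x'}\nu\cdot y .
\end{gathered}
\end{equation}

Consider potentials
\[
W_0=\tfrac12\chi(z)\,Qz\cdot z+\chi(z/\rho_0)P(\theta,z),
\]
where $P$ is a polynomial vanishing to third order at $z=0$, with coefficients in $C_c^\infty(I_0)$. For small $\rho_0$ we have $\|\nabla^2W_0\|_\infty\leq C\kappa$, and the germ of the action $S$ at the origin does not depend on $\rho_0$. By \eqref{var}, adding to $P$ a homogeneous term $P_j$ of degree $j\ge3$ changes $S$ by $-\int P_j(\theta,\gamma^0)\,d\theta+O(|(x,y)|^{j+1})$. Using $(*)$ for $j=3,\dots,M$ in turn, we choose $P$ so that $S-\Sigma$ vanishes to order $M+1$.

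For small $(x,y)$, the path $\gamma$ for $W_0$ solves the linear equation on $[1/3,1]$. So there it equals $\gamma^0(\cdot\,;x,y^*)$ for some $y^*$. Comparing final velocities gives $y^*=-\partial_{x'}(S-q_1)$. By \eqref{Sig},
\begin{equation}\label{key}
\begin{gathered}
S+\eta\cdot y^*=q_1(x)+\eta\cdot y+O(|(x,y)|^M),\\
\nu\cdot y^*=e^{\mathbf n\cdot x'}\nu\cdot y+O(|(x,y)|^M).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: an oscillating perturbation.}
Put $h=\lambda^{-2}$ and $\rho=h^{1/(M-1)}$, so that $\rho^M=h\rho$. For integers $l,l'$ with $[(l-1)/\lambda,(l+1)/\lambda]\subset I$, define
\[
F_{ll'}(\theta,z)=\chi(z)\chi_0(\lambda\theta-l)\chi_0(\lambda b(\theta)\cdot z-l')\,e^{i\zeta(\theta)\cdot z/h-il'(\lambda\theta-l)}.
\]
Finitely many of these are nonzero, and their supports have bounded overlap. So any sum $F=\sum\pm F_{ll'}$ satisfies $|\partial^\beta_zF|\leq C_\beta h^{-|\beta|}$. Let
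\[
f_0(y)=\chi(y/\rho)\chi_0(\lambda\nu\cdot y/\rho),\qquad\|f_0\|_{L^1}\asymp\|f_0\|^p_{L^p}\asymp\rho^d/\lambda .
\]
Suppose $|x|\leq\rho$ and $y\in\operatorname{supp}f_0$. Then $\nu\cdot y^*=O(\rho/\lambda)$ by \eqref{key}. Write $\theta=(l+\vartheta)/\lambda$ with $|\vartheta|\le1$, and $u=\lambda\dot c(l/\lambda)\cdot x-l'$. By \eqref{lin},
\begin{gather*}
\lambda b\cdot\gamma-l'=u+O(\rho),\\
h^{-1}\zeta\cdot\gamma-l'\vartheta=h^{-1}\big(\eta\cdot y^*+c(l/\lambda)\cdot x\big)+\vartheta u+O(\rho).
\end{gather*}
Combining this with \eqref{key}, we get
\begin{multline}\label{piece}
e^{i(S-\eta\cdot y)/h}\int_0^1F_{ll'}(\theta,\gamma)\,d\theta\\
=\lambda^{-1}e^{i(q_1(x)+c(l/\lambda)\cdot x)/h}\Big(\chi_0(u)\int\chi_0(\vartheta)e^{i\vartheta u}d\vartheta+O(\rho)\Big).
\end{multline}
The main term is independent of $y$. For each $x$ and $l$ there is an $l'$ with $|u|\leq1/2$, and then the last factor has real part at least $1/2$.

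For real $F$, let $W^\mu=W_0+\mu h^2F$ with $|\mu|\leq\mu_0:=\lambda^{2-2N-\sigma'}$. Let $S^\mu$ be its action and $e_N^\mu$ its amplitude with Planck's constant $h$. Set
\[
\Phi(\mu)(x)=\int e^{i(S^\mu-\eta\cdot y)/h}\,e^\mu_N\,f_0(y)\,dy,\qquad|x|\leq\rho .
\]
The derivative $\Phi'(0)$ is linear in $F$, and we extend it to complex $F$. We claim that, where $|u|\leq1/2$, the contribution of $F_{ll'}$ has modulus at least
\begin{equation}\label{low}
c_0h^{1-N}\lambda^{-1}\|f_0\|_{L^1},\qquad c_0>0 .
\end{equation}
For $N=0$ this follows from \eqref{var} and \eqref{piece}.

For $N\geq1$, induction in \eqref{amp}, using \eqref{dI} and Fubini's theorem, shows that
\[
\partial_\mu a_j|_{\mu=0}=h^2\int_0^t\big(\mathcal P_j(\theta,t,x,y;\partial_z)F\big)(\theta,\gamma(\theta))\,d\theta .
\]
Here $\mathcal P_j$ is a differential operator of order $2j$ depending only on $W_0$. For $\theta\in I$ its coefficients are continuous and bounded, along with their $(x,y)$-derivatives. Its principal part is obtained by letting every $\Delta_x$ fall on $F$. So it is given by $p_0=a_1$ and
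\[
p_j(\theta,t;\xi)=\frac{a_1(t)}2\int_\theta^t\big|\partial_x\gamma(\theta;t')^T\xi\big|^2\,\frac{p_{j-1}(\theta,t';\xi)}{a_1(t')}\,dt',
\]
where everything is evaluated along the path, and $\gamma(\cdot\,;t')$ is the path with final time $t'$. In particular $p_N(\theta,1;\zeta(\theta))$ is positive and bounded below on $I$. On $F_{ll'}$ the operator $\partial_z$ acts as $i\zeta/h+O(\lambda)$. Hence, in $\partial_\mu(e^{iS^\mu/h}e_N^\mu)$ at $\mu=0$, the term coming from $a_N$ is \eqref{piece} multiplied by $h^{1-N}e^{i\eta\cdot y/h}$ and by a constant bounded away from zero. All remaining terms are $o(h^{1-N}\lambda^{-1})$. This proves \eqref{low}.

There are at least $\lambda/10$ values of $l$. By Khintchine's inequality we can choose the signs so that
\begin{equation}\label{khin}
\|\Phi'(0)\|_{L^p(|x|\leq\rho)}\geq c_1h^{1-N}\lambda^{-1/2}\rho^{d/p}\|f_0\|_{L^1}.
\end{equation}
Passing to the real or imaginary part, we may take $F$ real.

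\medskip\noindent\emph{Step 4: from the first variation to the operator.}
Let $\tilde W(\theta,z)=h^{-2}W^\mu(\theta,hz)$. Both $\nabla^2\tilde W$ and $\partial_\mu\tilde W$ are in $\cB_1$, and $\partial_\mu^2\tilde W=0$. Differentiating \eqref{path}, \eqref{var} and \eqref{amp}, we see that all the $\mu$-derivatives of its action $\tilde S$ and of its amplitudes $\tilde a_j$ are bounded. Now $S^\mu/h=h\tilde S(\cdot/h)$ and $h^{j-1}a_j=h^{1-j}\tilde a_j(\cdot/h)$. Hence $|\Phi^{(K)}(\mu)|\leq C_Kh^{-N}\|f_0\|_{L^1}$ for every $K$.

Taylor's formula and the equivalence of norms on polynomials of degree less than $K$ give
\[
\mu_0\|\Phi'(0)\|_{L^p}\leq C_K\Big(\sup_{|\mu|\leq\mu_0}\|\Phi(\mu)\|_{L^p}+\mu_0^Kh^{-N}\rho^{d/p}\|f_0\|_{L^1}\Big).
\]
Since $\sigma'>2$, the last term is negligible compared with $\mu_0$ times \eqref{khin} when $K$ is large. So for some $|\mu|\le\mu_0$,
\[
\|\Phi(\mu)\|_{L^p(|x|\le\rho)}\geq c_2\lambda^{-\sigma'-1/2}\rho^{d/p}\|f_0\|_{L^1}.
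\]

Finally set
\[
V(\theta,z)=\lambda^2W^\mu(\theta,z/\lambda-\theta\eta),\qquad f(y)=f_0(y/\lambda).
\]
The norm of $\nabla^2V$ in $C^{\sigma+2N-2}$ is at most $C\kappa+o(1)$ as $\lambda\to\infty$, because the contribution of $F$ is $O(\lambda^{\sigma-\sigma'})$. The Galilean shift by $\theta\eta$ moves the endpoint $x$ to $x+\eta$. It adds $\eta\cdot(x-y)+1/2$ to the action, and leaves the amplitudes unchanged. Thus
\[
|E^{(N)}(1,0)f(\lambda x+\lambda\eta)|=(2\pi)^{-d/2}\lambda^d|\Phi(\mu)(x)| .
\]
Also $\|f\|_{L^p_m}\leq C\rho^{-m}\|f\|_{L^p}$. If $\mathsf B$ is the ball of center $\lambda\eta$ and radius $\lambda\rho$, we obtain
\[
\frac{\|E^{(N)}(1,0)f\|_{L^p(\mathsf B)}}{\|f\|_{L^p_m}}\geq c_3\lambda^{d-3/2+1/p-\sigma'}\rho^{d+m}=c_3\lambda^{\sigma_p-\sigma'}\rho^{d+m}.
\]
By the choice of $M$, this tends to infinity with $\lambda$.

For the transpose we reverse time in all the potentials. The transposed kernel then has the phase considered above. Of the amplitudes we only used the form of their first variation and the bounds on their $\mu$-derivatives, and both remain valid.
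\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By scaling, Proposition \ref{block} holds for any $\hbar$ and any interval $[0,1/n]$. For each pair $(n,m)$ apply it with $\epsilon=2^{-n-m}\epsilon_0$, where $\epsilon_0$ is as small as we like. If $p>2$, use the transposed version with exponent $p'$. Each example involves a compact subset of $\R^d$, which contains the support of the potential and all the classical paths between $\operatorname{supp}f$ and $\mathsf B$.

Translate the examples so that these sets have mutual distances at least $1$, and let $V$ be the sum of the potentials. Then $V$ is smooth and satisfies (A$_{\sigma+2N}$) with bound $\epsilon_0$. By uniqueness of classical paths, the kernel in each example is unchanged on the relevant set. Letting $m\to\infty$ with $n$ fixed, and using duality if $p>2$, gives the theorem.
\end{proof}

\section{Concluding remarks}

\subsection{Refinements in $L^2$}
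Proposition \ref{aver} involves only square means of the potential, and has no logarithmic loss. This gives the following complement.

\begin{proposition}
Let $d\geq3$ and assume {\rm(A$_2$)}. Then \eqref{old} holds for $p=2$, $N=0$ in each of these cases:
\begin{itemize}
\item[a)] $d=3$ and $\nabla^2V(t,\cdot)$ has a modulus of continuity $\varpi$, independent of $t$, with $\int_0^1\varpi(u)\,du/u<\infty$;
\item[b)] $\nabla^2V(t,\cdot)$ is bounded in $H^\kappa_{ul}(\R^d)$ for some $\kappa>\max\{d/2,d-3\}$.
\end{itemize}
\end{proposition}
\begin{proof}
For $p=2$ and $N=0$, only the series in \eqref{split} required more than (A$_2$). We have $\cM_\rho(\partial^\beta V_\lambda)\le C_\beta\lambda^{|\beta|}\cM_\rho(V_\lambda)$. So Proposition \ref{aver} and Lemma \ref{L2} bound the terms of the series by $C\tau(\lambda^2\tau)^{(d-1)/2}\cM_{\lambda\tau}(V_\lambda)$. Returning to the original variables, with $h=\hbar\tau\le1$, it suffices to check that
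\[
\sum_{\lambda\in2^{\mathbb N}h^{-1/2}}(\lambda^2h)^{(d-3)/2}\lambda^2\cM_{\lambda h}(V_\lambda)\leq C .
\]
In case a) the terms are $O(\varpi(1/\lambda))$. In case b) we have $\lambda^2\cM_\rho(V_\lambda)\leq C\lambda^{-\kappa}\max\{1,\rho^{-d/2}\}$. The terms are therefore $O(\lambda^{d-3-\kappa})$ if $\lambda h\geq1$. If $\lambda h\leq1$ they are $O(\lambda^{d/2-\kappa})$, since $\lambda h\geq1/\lambda$.
\end{proof}

Theorem 1.1 of \cite{N2} corresponds to $\kappa=d+1$; for $d\le2$ it is covered by Theorem \ref{main}. That paper allows the affine part of $V$ to be only locally integrable in time, but this part is removed by passing to an accelerated frame. By Theorem \ref{sharp}, the exponent $d-3$ in b) cannot be lowered when $d\geq6$.

\subsection{What remains open}
For a fixed $p$ we leave open the endpoint $\sigma=\sigma_p$. In particular, in dimension $3$ a bounded Hessian is not enough for any $p\neq2$, and a bounded Dini continuous Hessian is enough for $p=2$. We do not know whether boundedness alone suffices for $p=2$.

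The rate $r=1$ cannot be improved for $N=0$: for $V=|x|^2/2$, Mehler's formula gives $E^{(0)}(t,s)=(\tau^{-1}\sin\tau)^{d/2}U(t,s)$. When $p\neq2$ and $r_*\leq1$, we do not claim that the rate in \eqref{new} is optimal.

\end{document}
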